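\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cc}{\mathcal C}
\newcommand{\cb}{\mathcal B}
\newcommand{\cl}{\mathcal L}
\newcommand{\ch}{\mathcal H}
\newcommand{\ccr}{\mathcal C^{\bullet}}
\newcommand{\Cr}{C^{\bullet}}
\newcommand{\bL}{\mathbf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Pr}{\mathbb P}

\title{A short proof of almost sure Benjamini-Schramm convergence
for subcritical random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Georgakopoulos and Wagner that
uniformly random graphs from a subcritical class converge almost surely in the
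Benjamini-Schramm sense. One argument covers labelled and unlabelled graphs. It
uses neither singularity analysis nor limit theorems for branching processes,
and it yields an explicit limit and exponentially small error probabilities.
\end{abstract}

\section{Introduction}

We give an elementary proof of the main result of Georgakopoulos and Wagner
\cite[Theorems 1.1 and 1.2]{GW} on the local structure of subcritical random
graphs. The definition of subcriticality is recalled in
Section~\ref{secSub}; it is satisfied by trees, cacti, outerplanar graphs and
series-parallel graphs, among others.

\begin{theorem}[see also Theorem~\ref{thmMain}]\label{thmIntro}
Suppose that $\cc$ is a subcritical class of connected graphs, labelled or
unlabelled, and that $R_n$ is uniformly distributed over its members of order
$n$. With probability $1$, the sequence $(R_n)$ is Benjamini-Schramm
convergent.
\end{theorem}

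We also recover the description of the limit as an infinite chain of links
\cite[Theorems 3.2, 3.4, 4.4 and 4.5]{GW}. The proof gives slightly more: the
probability of a fixed deviation from the limit decays exponentially, and the
last of the four conditions defining unlabelled subcriticality is not needed.
The other results of \cite{GW}, on the neighbourhood of the root of a uniform
rooted unlabelled graph and on limits with infinite degrees, are not
considered here.

\medskip
The idea is to bound a generating function at a single real point instead of
expanding it at a singularity. If a generating function solves $Y=\Phi(Y)$
with $\Phi$ increasing, then a number $y$ with $\Phi(y)\le y$ is an upper bound
for it, by induction. One first derivative tells us where such a $y$ exists,
and this gives a Chernoff bound for the number of copies of a fixed fringe
subgraph. Since the bound is exponentially small, it survives the factor $n$
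lost in passing from rooted to unrooted graphs. Only lower bounds on these
counts are required, because an invariance identity shows that they already
account for almost all vertices.

The only facts that we quote are the substitution rule for generating
functions, Pringsheim's theorem, Fekete's lemma and the Borel-Cantelli lemma.
Earlier proofs, and the ideas that we borrow, are discussed at the start of
Section~\ref{secSub}.

\section{Benjamini-Schramm Convergence}\label{secBS}

For a finite graph $G$ and $r\ge1$, let $U_r(G)$ be the distribution of the
isomorphism type of the rooted ball of radius $r$ around a uniformly random
vertex of $G$. For a random, locally finite, rooted graph $R_\infty$, let
$U_r(R_\infty)$ be the distribution of the ball of radius $r$ around its root.
A deterministic sequence $(G_n)$ \emph{BS-converges} to $R_\infty$ if
$U_r(G_n)\to U_r(R_\infty)$ for every $r$; see \cite{BS}. These distributions
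live on a countable set, so we may measure convergence by the total variation
distance $d_{TV}$.

If the graphs $R_n$ are random, then so are the distributions $U_r(R_n)$. As
in \cite{GW}, \emph{almost sure} BS-convergence means that, with probability
$1$, the sampled sequence BS-converges. We will prove this for every joint
distribution of the $R_n$. Taking expectations gives the weaker statement that
$R_n$, rooted at a uniformly random vertex, converges to $R_\infty$ in
distribution.

\section{Subcritical Graph Classes}\label{secSub}

The proofs in \cite{GW} rest on the singular expansions of Drmota, Fusy, Kang,
Kraus and Ru\'e \cite{DFKKR}. They use quasi-power estimates in the labelled
case and integration of cycle index series in the unlabelled case, where the
details of almost sure convergence are omitted. Analytic methods also give
finer information, such as local limit theorems for subgraph counts \cite{DW}.
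Stufler obtained the limits by branching process methods for labelled graphs
\cite{StuLab} and rooted unlabelled graphs \cite{StuEnr}. He passed to unrooted
unlabelled graphs by cycle pointing \cite{StuBlock}, and later by comparing
numbers of fixed points of symmetries \cite{StuEq}. His results allow balls of
radius $o(\sqrt n)$, which ours do not. The almost sure statement that he
deduces in \cite{StuBlock} from Skorokhod's theorem concerns a particular
coupling of the rooted graphs, and differs from that of Section~\ref{secBS}.

From \cite{GW} we take the notion of a link and the plan of counting fringe
subgraphs. The invariance property of Lemma~\ref{lemInv}, and its use to build
an infinite limit, come from Aldous' theory of fringe distributions of trees
\cite{Ald}. The crude comparison \eqref{eqRoot} of rooted and unrooted graphs
is well known; see \cite{StuEq}. For labelled graphs, exponential bounds on
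pendant subgraphs and the use of supermultiplicativity go back to McDiarmid,
Steger and Welsh \cite{MSW}, and Chernoff bounds were applied to subcritical
classes through Boltzmann samplers in \cite{BPS}. Lemma~\ref{lemComp} is an
instance of the familiar least fixed point principle. Our contribution is to
combine these so that no asymptotic enumeration is needed.

\subsection{Subcritical Details}

Let $\cb$ be an isomorphism-closed class of blocks ($2$-connected graphs or
$K_2$) with $K_2\in\cb$. Let $\cc$ consist of $K_1$ and the connected graphs
all of whose blocks lie in $\cb$; these are the connected members of a
\emph{block-stable} class. In both settings, $\ccr$ denotes the set of
\emph{isomorphism types} of rooted members of $\cc$, and automorphisms fix the
root. Put
\[
w(G)=\begin{cases}1/|\Aut(G)|&\text{in the labelled case,}\\
1&\text{in the unlabelled case,}\end{cases}
\]
and
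\[
\Cr(z)=\sum_{G\in\ccr}w(G)z^{|G|}=\sum_{n\ge1}c_nz^n .
\]
This is the usual exponential, respectively ordinary, generating function. We
write $\rho$ for its radius of convergence and $\tau=\Cr(\rho)$.

The \emph{children} of the root of $G\in\ccr$ are the other vertices of the
blocks containing the root. When the edges of these blocks are deleted, each
child $c$ lies in a component of its own, which we root at $c$ and call $G_c$.
Repeating this inside each $G_c$ makes $V(G)$ into a family tree. Each vertex
$v$ has a \emph{level}, its generation in this tree, and a \emph{fringe
subgraph} $G_v\in\ccr$, induced by $v$ and its descendants and rooted at $v$.
The root has level $0$ and fringe subgraph $G$. The index $c$ will always run
over the children of the root.

Thus a member of $\ccr$ is a set of blocks sharing the root, with an arbitrary
member of $\ccr$ substituted for each of their other vertices. Let $B$ be the
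exponential generating function of $\cb$, let $Z_{\cb'}$ be the cycle index
series of rooted blocks with the root not counted, and put
\[
\Psi(s_1,s_2,\ldots)=\begin{cases}
\exp\big(B'(s_1)\big)&\text{in the labelled case,}\\
\exp\big(\sum_{i\ge1}\frac1iZ_{\cb'}(s_i,s_{2i},\ldots)\big)
&\text{in the unlabelled case.}\end{cases}
\]
Take one variable $x_K$ for each $K\in\ccr$. The substitution rule for weighted
structures \cite{BLL}, which in the unlabelled case is P\'olya's enumeration
theorem, states that
\begin{equation}\label{eqPolya}
\sum_{G\in\ccr}w(G)\prod_c x_{G_c}=\Psi(p_1,p_2,\ldots),
\qquad\text{where } p_i=\sum_{K\in\ccr}w(K)x_K^i .
\end{equation}
All coefficients are non-negative. Hence we may differentiate
\eqref{eqPolya} formally and substitute non-negative numbers, obtaining
identities in $[0,\infty]$. The choice $x_K=z^{|K|}$ gives the familiar
equation
\begin{equation}\label{eqC}
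\Cr(z)=z\Psi\big(\Cr(z),\Cr(z^2),\ldots\big).
\end{equation}

\begin{definition}[\cite{DFKKR,GW}]\label{defSub}
A labelled class is \emph{subcritical} if $\tau$ is smaller than the radius of
convergence of $B$.\footnote{Then $B'$ is analytic at $0$, so $\rho>0$ by
\eqref{eqC} and the implicit function theorem.} An unlabelled class is
\emph{subcritical} if
\begin{enumerate}
\item $\rho>0$;
\item $g(y,z)=Z_{\cb'}(y,\Cr(z^2),\Cr(z^3),\ldots)$ is analytic at
$(\tau,\rho)$, so that in particular $\tau<\infty$;
\item $A(z)=\sum_{i\ge2}\frac1iZ_{\cb'}(\Cr(z^i),\Cr(z^{2i}),\ldots)$ has
radius of convergence greater than $\rho$;
\item so does $Z_{\cc}(0,z^2,z^3,\ldots)$, where $Z_\cc$ is the cycle index
series of $\cc$.
\end{enumerate}
\end{definition}

From now on $\cc$ is subcritical. Apart from $\rho>0$, all we will use is that
\begin{equation}\label{eqSub}
\Psi\big(y_1,\Cr(z_1^2),\Cr(z_1^3),\ldots\big)<\infty
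\quad\text{for some } y_1>\tau \text{ and } z_1>\rho .
\end{equation}
This is immediate in the labelled case. In the unlabelled case the left side
is $\exp(g(y_1,z_1)+A(z_1))$. The series $t\mapsto g(t\tau,t\rho)$ converges at
$t=1$ by \eqref{eqC}, and is analytic there. By Pringsheim's theorem, a power
series with non-negative coefficients is singular at its radius of convergence,
so this series converges for some $t>1$. Together with the third condition,
this gives \eqref{eqSub}.

The following estimate will replace the asymptotic formula for $c_n$.

\begin{lemma}\label{lemGrowth}
We have $c_n\rho^n=e^{o(n)}$.
\end{lemma}

\begin{proof}
Given $G,K\in\ccr$ of orders $m\le n$, join their roots by an edge and keep the
root of $G$. The result lies in $\ccr$. After deleting its root, $K$ is the only
component with at least $n$ vertices. So the construction is injective and the
new automorphism group is $\Aut(G)\times\Aut(K)$, whence $c_{m+n}\ge c_mc_n$.
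Since $c_1=1$, all $c_n$ are positive. By Fekete's lemma $c_n^{1/n}$ converges,
and its limit must be $1/\rho$.
\end{proof}

\subsection{Fringe Subgraphs}

For $f\colon\ccr\to[0,\infty)$ define
\[
\hat f(G)=\sum_{v\in V(G)}f(G_v),\qquad Qf(G)=\sum_cf(G_c).
\]
Let $F_H(G)$ be the number of vertices $v$ with $G_v\cong H$. Thus
$\hat f=F_H$ if $f$ is the indicator of $H$, while $\hat\one(G)=|G|$ for the
constant function $\one$.

Let $\psi_i$ be the value of $\rho\,\partial\Psi/\partial s_i$ at
$(\Cr(\rho),\Cr(\rho^2),\ldots)$. We define three measures on $\ccr$ by
\begin{equation}\label{eqNu}
\begin{gathered}
\pi(G)=w(G)\rho^{|G|},\qquad
\sigma(G)=w(G)\sum_{i\ge2}i\psi_i\rho^{i|G|},\\
\nu(H)=\pi(H)+\sum_{G\in\ccr}\sigma(G)F_H(G).
\end{gathered}
\end{equation}
Writing $\nu(f)$ for $\sum_H\nu(H)f(H)$, and so on, we have
$\nu(f)=\pi(f)+\sigma(\hat f)$. Note that $\sigma=0$ in the labelled case.

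These measures arise as follows. Fix $H\in\ccr$ and let
\begin{align*}
Y(z,u)&=\sum_{G\in\ccr}w(G)z^{|G|}u^{F_H(G)},\\
\Phi(y,z,u)&=z\Psi\big(y,Y(z^2,u^2),Y(z^3,u^3),\ldots\big)+(u-1)w(H)z^{|H|}.
\end{align*}
The first summand of $\Phi$ is a power series with non-negative coefficients in
which the exponent of $u$ never exceeds that of $z$, because $F_H(G)\le|G|$. By
\eqref{eqSub} it converges for $|y|\le y_1$ and $|z|\max(1,|u|)\le z_1$. So
$\Phi$ is smooth near $(\tau,\rho,1)$ and can be differentiated term by term.
At that point, \eqref{eqC} and the chain rule give
\begin{equation}\label{eqDer}
\begin{gathered}
\Phi=\tau,\qquad \Phi_y=\psi_1,\\
\rho\,\Phi_z=\tau+\sum_G\sigma(G)|G|=\nu(\one),\qquad
\Phi_u=\sum_G\sigma(G)F_H(G)+\pi(H)=\nu(H).
\end{gathered}
\end{equation}
In particular $\nu(\one)$ is finite, and
\[
\mu=\nu/\nu(\one)
\]
is a probability measure giving positive mass to every member of $\ccr$. (The
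ratio $\mu(H)=\Phi_u/(\rho\Phi_z)$ is the constant that singularity analysis
would give for the mean of $F_H/n$; compare \cite{DFKKR}.)

\begin{lemma}\label{lemComp}
For all real $(y,z,u)$ sufficiently close to $(\tau,\rho,1)$, the inequality
$\Phi(y,z,u)\le y$ implies $Y(z,u)\le y$.
\end{lemma}

\begin{proof}
Let $Y_n$ be the polynomial formed by the terms of $Y$ with $|G|\le n$. We show
by induction that $Y_n(z,u)\le y$ for all $n\ge|H|$. The case $n=|H|$ holds near
$(\tau,\rho,1)$ by continuity, since $Y_{|H|}(\rho,1)<\tau$.

For the step, apply \eqref{eqPolya} with $x_K=z^{|K|}u^{F_H(K)}$ if $|K|\le n$,
and $x_K=0$ otherwise. Then $p_i=Y_n(z^i,u^i)$, which is at most $y$ for $i=1$
and at most $Y(z^i,u^i)$ for $i\ge2$. If $|G|\le n+1$, then
$z\prod_cx_{G_c}=z^{|G|}u^{F_H(G)}$, except that for $G=H$ we get $z^{|H|}$
instead of $z^{|H|}u$. Discarding the terms with $|G|>n+1$, we find
\[
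Y_{n+1}(z,u)\le z\Psi(p_1,p_2,\ldots)+(u-1)w(H)z^{|H|}
\le\Phi(y,z,u)\le y.\qedhere
\]
\end{proof}

The next lemma is what prevents mass from being lost in the limit.

\begin{lemma}\label{lemInv}
We have $\mu(Qf)=\mu(f)$ for every $f\colon\ccr\to[0,\infty)$.
\end{lemma}

\begin{proof}
We first check that $\psi_1=1$. Otherwise, by \eqref{eqDer}, there are $y$
arbitrarily close to $\tau$ with $\Phi(y,\rho,1)<y$. The inequality persists
when $\rho$ is replaced by a slightly larger $z$. Lemma~\ref{lemComp} then gives
$\Cr(z)=Y(z,1)\le y$, contradicting the definition of $\rho$.

Now apply $\rho\,x_K\,\partial/\partial x_K$ to \eqref{eqPolya}, and set
$x_J=\rho^{|J|}$ for all $J\in\ccr$. This yields
\[
\sum_G\pi(G)\,\#\{c: G_c\cong K\}
=w(K)\sum_{i\ge1}i\psi_i\rho^{i|K|}=\pi(K)+\sigma(K),
\]
and hence $\pi(Qf)=\pi(f)+\sigma(f)$. Every vertex but the root has exactly one
parent, so $\hat f=f+\widehat{Qf}$. Therefore
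\[
\nu(Qf)=\pi(f)+\sigma(f)+\sigma\big(\widehat{Qf}\big)
=\pi(f)+\sigma(\hat f)=\nu(f).\qedhere
\]
\end{proof}

\subsection{The Limit Object}\label{secLimit}

Following \cite{GW}, a \emph{link} is a block from $\cb$ with two distinct
marked vertices, the \emph{source} and the \emph{sink}, and with a member of
$\ccr$ attached by its root to each vertex other than the sink. Isomorphisms of
links respect source and sink. Let $\cl$ be the set of isomorphism types of
links, and $|L|$ the number of non-sink vertices of $L\in\cl$. A finite or
infinite sequence of links forms a \emph{chain} when the sink of each is
identified with the source of the next. We root the chain at the first source.

Let $v$ be a vertex of level at least $k$ in $G\in\ccr$. Put $v_0=v$, and let
$v_j$ be the parent of $v_{j-1}$ for $1\le j\le k$. Put $V_0=\{v\}$, and let
$V_j$ consist of $v_j$ and the component of $G-v_j$ containing $v$. Then
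$(V_j\setminus V_{j-1})\cup\{v_{j-1}\}$ induces a link $L_j$ with source
$v_{j-1}$ and sink $v_j$, and $V_k$ induces the chain formed by these links. We
call $(L_1,\ldots,L_k)$ the \emph{$k$-chain} of $v$. It lies within $G_{v_k}$,
and is also the $k$-chain of $v$ in that graph. A path from $v$ that leaves
$V_k$ must first visit all of $v_1,\ldots,v_k$. Consequently,
\begin{equation}\label{eqBall}
\text{the ball of radius $k$ around $v$ is the same in $G$ as in its $k$-chain.}
\end{equation}
In the same way, the ball of radius $k$ around the root of an infinite chain
lies within the first $k$ links.

For $\bL\in\cl^k$, let $f_\bL(G)$ be the number of vertices of level exactly $k$
in $G$ whose $k$-chain is $\bL$, and define
\begin{equation}\label{eqP}
P(\bL)=\mu(f_\bL).
\end{equation}
For the empty sequence we have $f_\emptyset=\one$ and $P(\emptyset)=1$. Each
vertex of level $k+1$ in $G$ has level $k$ in exactly one $G_c$, so
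$\sum_{L\in\cl}f_{(\bL,L)}=Qf_\bL$. Lemma~\ref{lemInv} now gives
\[
\sum_{L\in\cl}P(\bL,L)=P(\bL).
\]
Hence $P$ defines a consistent family of probability measures on the sets
$\cl^k$. We can therefore draw links $L_1,L_2,\ldots$ one after another, giving
$L_{k+1}=L$ the conditional probability $P(\bL,L)/P(\bL)$ when
$(L_1,\ldots,L_k)=\bL$. Let $R_\infty$ be the resulting infinite chain. This is
the description in \cite[Theorem 4.4]{GW}, with the measures given explicitly by
\eqref{eqNu} and \eqref{eqP}.

In the labelled case the links are independent. Indeed, $\mu=\pi/\tau$ here, so
the orbit-stabiliser theorem gives
\[
\tau P(\bL)=\sum_{(G,v)}\frac{\rho^{|G|}}{|\Aut(G,v)|},
\]
summed over isomorphism types of pairs in which $v$ has level $k$ and $k$-chain
$\bL=(L_1,\ldots,L_k)$. These pairs arise, once each, by attaching an arbitrary
$K\in\ccr$ to the last sink of the chain. An automorphism fixing $v$ and the root
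fixes every $v_j$, so $\Aut(G,v)=\Aut(K)\times\prod_j\Aut(L_j)$. Also
$|G|=|K|+\sum_j|L_j|$. The sum over $K$ contributes the factor $\tau$, leaving
\[
P(L_1,\ldots,L_k)=\prod_{j=1}^k\frac{\rho^{|L_j|}}{|\Aut(L_j)|}.
\]
As the non-sink vertices of $L$ can be labelled in $|L|!/|\Aut(L)|$
non-isomorphic ways, the factors are the probabilities $p_\cl(L_j)$ of
\cite[Theorem 3.2]{GW}.

\begin{remark}
For unlabelled trees, $\Psi=\exp(\sum_is_i/i)$, so $i\psi_i=\psi_1=1$ for all
$i$, and $\sigma(G)=\sum_{i\ge2}\rho^{i|G|}$ with $\rho\approx0.338322$. The
limiting proportion of leaves is
$\mu(K_1)\approx0.53280/1.21600\approx0.43816$, in agreement with the value
quoted in \cite{GW}.
\end{remark}

\section{Convergence}\label{secConv}

We can now state the precise form of Theorem~\ref{thmIntro}.

\begin{theorem}\label{thmMain}
Suppose that $\cc$ is a subcritical class of connected graphs, labelled or
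unlabelled, and that $R_n$ is uniformly distributed over its members of order
$n$. Let $R_\infty$ be the chain of Section~\ref{secLimit}. For all $r\ge1$ and
$\eps\in(0,1)$ there is $\delta>0$ such that, for all large $n$,
\[
\Pr\Big(d_{TV}\big(U_r(R_n),U_r(R_\infty)\big)>\eps\Big)\le e^{-\delta n}.
\]
In particular, $(R_n)$ BS-converges to $R_\infty$ almost surely, whatever the
joint distribution of the $R_n$.
\end{theorem}

We deduce this from a one-sided bound for a single fringe subgraph. Let
$R_n^\bullet$ be $R_n$ with a uniformly random root. Every $G\in\ccr$ of order
$n$ satisfies
\begin{equation}\label{eqRoot}
\Pr(R_n^\bullet\cong G)\le n\,w(G)/c_n .
\end{equation}
In the labelled case, the left side equals $w(G)/c_n$. In the unlabelled case,
it is at most the probability that $R_n$ is the graph underlying $G$. This is at
most $n/c_n$, because each unrooted graph has at most $n$ rooted versions.

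\begin{lemma}\label{lemTail}
For every $H\in\ccr$ and $\alpha<\mu(H)$ there is $\delta>0$ such that
$\Pr\big(F_H(R_n^\bullet)\le\alpha n\big)\le e^{-\delta n}$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $\beta$ with $\alpha<\beta<\mu(H)$. By \eqref{eqDer}, the function
$t\mapsto\Phi(\tau,\rho e^{\beta t},e^{-t})$ has value $\tau$ and derivative
$\beta\nu(\one)-\nu(H)<0$ at $t=0$. So Lemma~\ref{lemComp} provides a small
$t>0$ with
\[
Y(\rho e^{\beta t},e^{-t})\le\tau .
\]
Each $G$ of order $n$ with $F_H(G)\le\alpha n$ contributes at least
$w(G)\rho^ne^{(\beta-\alpha)tn}$ to the left side. Summing \eqref{eqRoot} over
these $G$ and using Lemma~\ref{lemGrowth}, we obtain
\[
\Pr\big(F_H(R_n^\bullet)\le\alpha n\big)
\le\frac{n\tau}{c_n\rho^n}\,e^{-(\beta-\alpha)tn}
=e^{-(\beta-\alpha)tn+o(n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Since $P$ is a probability measure on $\cl^r$, there is a finite set
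$\ch\subseteq\ccr$ such that the measure
\[
q(\bL)=\sum_{H\in\ch}\mu(H)f_\bL(H)\le P(\bL)\qquad(\bL\in\cl^r)
\]
has total mass at least $1-\eps/2$. By Lemma~\ref{lemTail} and a union bound,
outside an event of exponentially small probability we have
\[
F_H(R_n^\bullet)\ge(1-\eps/2)\mu(H)\,n\qquad\text{for all }H\in\ch .
\]
Suppose that this holds, and group the vertices $v$ of level at least $r$ in
$R_n^\bullet$ by their ancestor $v_r$. The number of them with $r$-chain $\bL$
is
\[
\sum_{H\in\ccr}F_H(R_n^\bullet)f_\bL(H)\ge(1-\eps/2)\,q(\bL)\,n .
\]
Consider the map sending a chain to the ball of radius $r$ around its root. By
\eqref{eqBall}, both $U_r(R_n)$ and $U_r(R_\infty)$ dominate the image of
$(1-\eps/2)q$ under this map. That image has mass at least $1-\eps$, so the two
distributions are at distance at most $\eps$.

This proves the probability bound. It is summable in $n$, so the Borel-Cantelli
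lemma, applied for all $r$ and all rational $\eps$, gives almost sure
convergence.
\end{proof}

\end{document}
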